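\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}

\begin{document}
\title{\bf The exact order of the Euler--Maruyama method for SDEs with Lebesgue--H\"older drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\hrulefill
\vskip1mm\noindent{\bf Abstract} We determine the worst-case strong error of the Euler--Maruyama method for Brownian stochastic differential equations with drift in a ball of $L^q([0,1];{\mathcal C}_b^\alpha(\R^d))$, $\alpha\in(0,1)$. For every $q>2/(1+\alpha)$, the error with $n$ equal steps is bounded above and below by constant multiples of $n^{-\rho}$, where
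$$
\rho=\min\Big\{\frac{1+\alpha}{2},\ \frac{(2+\alpha)q-2}{q+2},\ (1+\alpha)\Big(1-\frac1q\Big)\Big\}.
$$
This improves the known order $1-1/q$ for $q<2$ and removes the $\epsilon$-loss for $q\geq2$. On a deterministic grid fitted to the drift, the method has the optimal order $(1+\alpha)/2$ for all these $q$. At the critical exponent $q=2/(1+\alpha)$ we prove strong well-posedness, and both error bounds up to a factor $n^{o(1)}$.

\vskip1mm\noindent\hrulefill

\section{Introduction}\label{sec1}
Let $B$ be a standard $d$-dimensional Brownian motion on a stochastic basis $(\Omega,\cF,\{\cF_t\},{\mathbb P})$ satisfying the usual conditions. This paper deals with the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=b(t,X_t)dt+dB_t,\quad t\in(0,1],\qquad X_0=x\in\R^d.
\end{equation}
Other time horizons reduce to this one by scaling. Given a partition $\pi=\{0=t_0<\dots<t_n=1\}$, put $\kappa(r)=t_k$ for $r\in[t_k,t_{k+1})$. The (polygonal) Euler--Maruyama approximation is
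\begin{equation}\label{em}
X^\pi_t=x+\int_0^tb(r,X^\pi_{\kappa(r)})dr+B_t,
\end{equation}
and we write $X^n$ for it when $t_k=k/n$. The drift belongs to $L^q([0,1];{\mathcal C}_b^\alpha(\R^d;\R^d))$ with $\alpha\in(0,1)$. The scaling-critical value of $q$ is
$$
q_*=\frac2{1+\alpha}\in(1,2).
$$

Strong well-posedness for bounded drifts goes back to Zvonkin \cite{Zvo} and Veretennikov \cite{Ver}. The whole range $q>q_*$ was covered by Galeati and Gerencs\'er \cite{GG} and by Wei, Hu and Yuan \cite{WHY}, and uniqueness can fail for $q<q_*$ \cite{GG}. At $q=q_*$, well-posedness is known if $L^{q_*}$ is replaced by the Lorentz space $L^{q_*,1}$ \cite{WHY2}, or under an additional Dini condition in space \cite{WWLD}. The case of plain $L^{q_*}$-integrability is recorded as open in \cite{WWLD}.

For drifts that are H\"older continuous in both variables, Menoukeu Pamen and Taguchi \cite{PT} obtained the strong order $\alpha/2$. Butkovsky, Dareiotis and Gerencs\'er \cite{BDG1} reached $(1+\alpha)/2-\epsilon$ for time-independent drifts by stochastic sewing. The same order holds for Sobolev drifts \cite{DGL} and for unbounded H\"older drifts \cite{MT}. In the other direction, Ellinger, M\"uller-Gronbach and Yaroslavtseva \cite{EMY} proved the lower bound $cn^{-(1+\alpha)/2}$ for all methods that use $B$ at $n$ fixed times.

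The work closest to ours is that of Wei, Hu, Lv and Yuan \cite{WHLY}. They showed that $X^n$ converges with order $(1+\alpha)/2-\epsilon$ if $q\geq2$, and with order $1-1/q$ if $q_*<q<2$. They also pointed out the jump between these orders at $q=2$ as an unresolved issue \cite[Remark 1.4]{WHLY}. Their later paper \cite{WHLY2} treats $q=2$ with Dini continuous drift and multiplicative noise.

Here we find the exact order for all $q>q_*$. It is continuous in $q$ and changes form at $q=2$ and at $q=1+\alpha$. We then show that the loss of order for $q<2$ disappears on a suitable non-uniform grid. Finally, we treat the endpoint $q=q_*$, including its well-posedness.

\subsection{Setup and notation}

$\bullet$ We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\E^s=\E[\,\cdot\,|\cF_s]$ and $q'=q/(q-1)$.

$\bullet$ For a function $f$ on $\R^d$, $\|f\|_0$ is its supremum norm, $[f]_\alpha$ its H\"older seminorm, and $\|f\|_\alpha=\|f\|_0+[f]_\alpha$. For a Borel drift $b$ we set
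$$
\mu(t)=\|b(t,\cdot)\|_\alpha,\qquad \nu(s,t)=\|\mu\|_{L^{q_*}(s,t)},\qquad \cB_{q,R}=\{b:\ \|\mu\|_{L^q(0,1)}\leq R\}.
$$
We put $b(t,\cdot)=0$ for $t\notin[0,1]$ and on the null set where $\mu$ is infinite. The balls $\cB_{q,R}$ decrease as $q$ increases. By H\"older's inequality,
\begin{equation}\label{mu}
\int_s^t\mu(r)dr\leq\nu(s,t)(t-s)^{\frac{1-\alpha}2}.
\end{equation}

$\bullet$ The heat semigroup $\cP_v=e^{v\Delta/2}$ satisfies, for $0<u\leq v$,
\begin{equation}\label{heat}
\begin{gathered}
\|\cP_vf-f\|_0\leq C[f]_\alpha v^{\frac\alpha2},\qquad
\|\nabla^k\cP_vf\|_0\leq C[f]_\alpha v^{\frac{\alpha-k}2}\quad(k=1,2),\\
\|\nabla^k(\cP_v-\cP_u)f\|_0\leq C[f]_\alpha(v-u)u^{\frac{\alpha-k}2-1}\quad(k=0,1).
\end{gathered}
\end{equation}

$\bullet$ For $j\geq0$ and $i\in{\mathbb Z}$, let $\sigma_j=2^{-j}$ and $I_{j,i}=[i\sigma_j,(i+1)\sigma_j)$. For $g\geq0$ supported in $[0,1]$ and $q\in(1,2]$,
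\begin{equation}\label{br}
\langle g\rangle_j:=\Big[\sum_i\Big(\int_{I_{j,i}}g(r)dr\Big)^2\Big]^{\frac12}\leq\|g\|_{L^1}\wedge\big(\sigma_j^{1/q'}\|g\|_{L^q}\big),
\end{equation}
by H\"older's inequality and $\ell^q\subset\ell^2$. Summing two geometric series gives
\begin{equation}\label{geo}
\sum_{j\geq0}\sigma_j^{\beta}\big(1\wedge(\tau/\sigma_j)^{\tilde\beta}\big)\leq C(\beta,\tilde\beta)\tau^\beta,\qquad 0<\beta<\tilde\beta,\quad\tau\geq0.
\end{equation}

$\bullet$ To a partition $\pi$ we attach the functions
$$
h(r)=r-\kappa(r),\qquad m(r)=\int_{\kappa(r)}^r\mu(u)du,\qquad
D_j(r)=\mu(r)\sigma_j^{\frac\alpha2}\Big[1\wedge\Big(\frac{m(r)}{\sqrt{\sigma_j}}+\frac{h(r)}{\sigma_j}\Big)\Big],
$$
and the deterministic quantities
\begin{equation}\label{E}
\cE_\pi(s,t)=\sum_{j\geq0}\langle D_j1_{[s,t]}\rangle_j,\qquad |\pi|_b=\max_k\int_{t_k}^{t_{k+1}}(1+\mu(r))dr.
\end{equation}

$\bullet$ Unless indicated otherwise, constants $C$ depend only on $d,\alpha,p,q,R$.

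\subsection{Main results}
Let $\alpha\in(0,1)$, $R>0$ and $p\in[2,\infty)$. For $q\in[q_*,\infty]$ define
\begin{equation}\label{rho}
\rho=\rho(\alpha,q)=\begin{cases}
\dfrac{1+\alpha}2,& q\geq2,\\[2mm]
\dfrac{(2+\alpha)q-2}{q+2},&1+\alpha<q\leq2,\\[2mm]
(1+\alpha)\Big(1-\dfrac1q\Big),&q\leq1+\alpha.
\end{cases}
\end{equation}
The last range is empty when $\alpha<\sqrt2-1$. We begin with the upper bound on the uniform grid.

\begin{theorem}\label{upper}
Let $q\in(q_*,\infty]$ and $b\in\cB_{q,R}$. Then for all $n\geq1$,
\begin{equation}\label{up1}
\Big\|\sup_{t\leq1}|X_t-X^n_t|\Big\|_p\leq Cn^{-\rho}.
\end{equation}
Moreover, with $\bar q=q\wedge2$ and $\gamma=(1+\alpha)/2-1/\bar q$, for all $0\leq s<t\leq1$,
\begin{equation}\label{up2}
\|X_t-X^n_t-X_s+X^n_s\|_p\leq C\|\mu\|_{L^{\bar q}(s,t)}\min\big\{n^{-\rho},\ (t-s)^\gamma n^{-(1-1/\bar q)}\big\}.
\end{equation}
\end{theorem}

\begin{remark}\rm
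One has $\rho>1-1/q$ for all $q\in[q_*,2]$. In the middle range this is the inequality $(1+\alpha)q^2-3q+2>0$, which follows from $(1+\alpha)q\geq2$. Theorems 1.1 and 1.3 of \cite{WHLY} are stated in H\"older-type norms, and are deduced there by Kolmogorov's criterion from the increment bounds \cite[(3.43), (4.45)]{WHLY}. Both of those bounds follow from (\ref{up2}), by interpolating between the two entries of the minimum. To our knowledge, (\ref{up1}) without an $\epsilon$ is new even for time-independent drifts. For $d=1$, such a bound for a Milstein-type scheme applied to a transformed equation is given in \cite[Proposition 1]{EMY}.
\end{remark}

The order $\rho$ is exact in each of the three ranges.

\begin{theorem}\label{lower}
Let $q\in[q_*,\infty]$.

(i) There are $c>0$ and $n_0$, depending only on $\alpha,q,R$, such that
$$
\sup_{b\in\cB_{q,R}}\E\sup_{t\leq1}|X_t-X^n_t|\geq cn^{-\rho},\qquad n\geq n_0.
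$$

(ii) If $q\leq2$, then for every positive sequence $\epsilon_n\to0$ there is a single drift $b\in\cB_{q,R}$ with
$$
\limsup_{n\to\infty}\ \epsilon_n^{-1}n^\rho\,\E\sup_{t\leq1}|X_t-X^n_t|=\infty.
$$
\end{theorem}

For $q<2$ the uniform grid therefore attains neither the order $(1+\alpha)/2$ nor the order $1+\alpha/2-1/q$, which is obtained in \cite{WHLY} for one part of the error. A change of grid restores the first of these.

\begin{theorem}\label{fitted}
Let $q\in(q_*,\infty]$ and $b\in\cB_{q,R}$. For every partition $\pi$,
$$
\Big\|\sup_{t\leq1}|X_t-X^\pi_t|\Big\|_p\leq C|\pi|_b^{\frac{1+\alpha}2}.
$$
In particular, the error is at most $Cn^{-(1+\alpha)/2}$ for the partition $\pi_n$ defined by
\begin{equation}\label{grid}
\int_0^{t_k}(1+\mu(r))dr=\frac kn\int_0^1(1+\mu(r))dr,\qquad k=0,\dots,n.
\end{equation}
\end{theorem}

\begin{remark}\rm
By \cite[Theorem 1]{EMY}, there are $c>0$ and a bounded, time-independent, $\alpha$-H\"older drift on $\R$ such that $\E|X_1-g(B_{s_1},\dots,B_{s_n})|\geq cn^{-(1+\alpha)/2}$ for all $n$, all $s_1,\dots,s_n\in[0,1]$ and all measurable $g$. Hence Theorem \ref{fitted} is optimal among all such methods. For example, if $\alpha=1/2$ and $q=3/2$, the order in \cite{WHLY} is $1/3$, the exact order on the uniform grid is $1/2$, and the order on the grid (\ref{grid}) is $3/4$. Choosing step sizes according to the size of a coefficient is a classical idea; see for instance \cite{HMR}.
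\end{remark}

Our last result concerns the critical exponent.

\begin{theorem}\label{critical}
Let $q=q_*$ and $b\in\cB_{q_*,R}$. Then (\ref{sde}) has a strong solution, and pathwise uniqueness holds. With $\chi(n)=C\exp\big(C(\log n)^{\frac{1-\alpha}{1+\alpha}}\big)=n^{o(1)}$,
$$
\Big\|\sup_{t\leq1}|X_t-X^n_t|\Big\|_p\leq\chi(n)n^{-\rho},\qquad
\Big\|\sup_{t\leq1}|X_t-X^{\pi_n}_t|\Big\|_p\leq\chi(n)n^{-\frac{1+\alpha}2}.
$$
\end{theorem}

\begin{remark}\rm
The two powers of $n$ are sharp, by Theorem \ref{lower} and \cite{EMY}. We do not claim that the factor $\chi(n)$ is optimal. For $d\geq2$, the space $L^{q_*}$ cannot be replaced by weak $L^{q_*}$. Indeed, Luo and Zhao \cite{LZ} construct a drift $t^{-1/2}V(y/\sqrt t)$, with $V$ smooth and compactly supported, for which there is no strong solution starting at $0$. That drift has $\mu(t)\leq Ct^{-1/q_*}$.
\end{remark}

\subsection{Outline of the proof strategies}
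All upper bounds for $q>q_*$ come from one inequality, valid for every partition:
\begin{equation}\label{master}
\Big\|\sup_{t\leq1}|X_t-X^\pi_t|\Big\|_p\leq C\cE_\pi(0,1).
\end{equation}
As in \cite{WHLY} for $q\geq2$, a transformation $\Phi$ of Zvonkin type \cite{Zvo,FGP} reduces the problem to the integral
$$
\int_0^t\nabla\Phi(r,X^\pi_r)\big[b(r,X^\pi_r)-b(r,X^\pi_{\kappa(r)})\big]dr.
$$
We estimate it without Girsanov's theorem, by a dyadic martingale decomposition. This is the mechanism of L\^e's stochastic sewing lemma \cite{Le}, with the shifted base point of Gerencs\'er \cite{Ger} (see also \cite{BDG2,GG}). We depart from the usual argument in two ways. First, the decomposition at time $r$ stops at the scale $h(r)+m(r)^2$, which accounts for the displacement by the drift as well as by the noise. Second, the oscillations of $\nabla\Phi$ are square summable over the intervals of each dyadic generation. As a result, the conditional means obey the same bound as the martingale terms.

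The lower bound for $q\leq2$ uses a drift that carries the solution out by a distance $a$ and back within each step. The scheme never samples the drift at the far end of this excursion, and so misses an amount of order $a^{1+\alpha}$. These errors add up over $N$ steps as long as $\sqrt{N/n}\lesssim a$. The best choice of $N$ is $1$ if $q\leq1+\alpha$, and the largest admissible value otherwise.

For $q=q_*$, we build $\Phi$ from the smoothed drift $\cP_\delta b$. The stability constant then grows like $\exp(C|\log\delta|^{q_*-1})$, while the smoothing error is of order $\delta^{\alpha/2}$. Since $q_*<2$, their product tends to zero.

\section{Useful lemmas}\label{sec2}
Throughout this section $q\in[q_*,2]$, $b\in\cB_{q,R}$ and $\gamma=(1+\alpha)/2-1/q$. For $y,z\geq0$ we have the implication
\begin{equation}\label{elem}
z\leq y+z^\alpha\int_s^t\mu(r)dr\quad\Longrightarrow\quad z\leq2y+C(t-s)^{\frac12}.
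\end{equation}
Indeed, either $z\leq2y$ or $z^{1-\alpha}\leq2\int_s^t\mu$, and in the second case (\ref{mu}) applies.

Fix a partition $\pi$. For $s\in[0,1]$, let $Y^s$ be the scheme with the noise stopped at time $s$:
$$
Y^s_u=x+\int_0^ub(v,Y^s_{\kappa(v)})dv+B_{u\wedge s},\qquad u\in[0,1].
$$
The whole path $Y^s$ is $\cF_s$-measurable, and $Y^s=X^\pi$ on $[0,s]$. Put
$$
W_{s,t}=(t-s)^{\frac12}+\sup_{s\leq u\leq t}|B_u-B_s|.
$$
This variable is independent of $\cF_s$ and has the law of $(t-s)^{1/2}W_{0,1}$. Part (i) of the first lemma is a pathwise version of \cite[Lemma 2.1]{GG} and \cite[Lemma 2.4]{WHLY}.

\begin{lemma}\label{frozen}
(i) Let $0\leq s\leq s'\leq t\leq1$. Then $\sup_{u\leq t}|Y^{s'}_u-Y^s_u|\leq CW_{s,t}$. For $u\in[s',t]$, the process $U_u=Y^{s'}_u-Y^s_u-(B_{s'}-B_s)$ satisfies
$$
|U_u|\leq CW_{s,t}^\alpha\,\nu(s,t)(t-s)^{\frac{1-\alpha}2},\qquad |U_t-U_u|\leq CW_{s,t}^\alpha\int_u^t\mu(v)dv.
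$$

(ii) For $f\in{\mathcal C}_b^\alpha$ and $0\leq s<t\leq1$,
$$
|\E^sf(X^\pi_t)-\cP_{t-s}f(Y^s_t)|\leq C[f]_\alpha\nu(s,t)(t-s)^{\frac\alpha2}.
$$
\end{lemma}

\begin{proof}
(i) Let $z=\sup_{u\leq t}|Y^{s'}_u-Y^s_u|$. The two paths agree on $[0,s]$, so $z\leq W_{s,t}+z^\alpha\int_s^t\mu$. By (\ref{elem}), $z\leq CW_{s,t}$. The other two bounds follow from (\ref{mu}) and
$$
U_u=\int_s^u\big[b(v,Y^{s'}_{\kappa(v)})-b(v,Y^s_{\kappa(v)})\big]dv.
$$

(ii) Let $s_k=t-2^{-k}(t-s)$ and $\xi_k=\cP_{t-s_k}f(Y^{s_k}_t)$. By (i) with $s'=t$, the $\xi_k$ converge boundedly to $f(X_t^\pi)$. Also
$$
\xi_k=\E^{s_k}\cP_{t-s_{k+1}}f(Y^{s_k}_t+B_{s_{k+1}}-B_{s_k}).
$$
Hence (\ref{heat}) and the bound on $U_t$ give
$$
|\E^{s_k}\xi_{k+1}-\xi_k|\leq C\|\nabla\cP_{t-s_{k+1}}f\|_0\,\nu(s,t)(t-s_k)^{\frac12}\leq C[f]_\alpha\nu(s,t)(t-s_k)^{\frac\alpha2}.
$$
Apply $\E^s$ and sum over $k\geq0$.
\end{proof}

The next lemma is the main estimate. It requires no regularity of the weight $G$ in time.

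\begin{lemma}\label{quad}
Let $[S,S']\subset[0,1]$, and let $G:[0,1]\times\R^d\to\R^{d\times d}$ be Borel, with $|G|\leq2$ and $G(r,\cdot)=0$ for $r\notin[S,S']$. Suppose there are numbers $w_{j,i}\geq0$ and $K$ such that, for every $j\geq0$,
\begin{equation}\label{G}
|G(r,y)-G(r,z)|\leq w_{j,i}\Big(1+\frac{|y-z|}{\sqrt{\sigma_j}}\Big)\quad(r\in I_{j,i},\ y,z\in\R^d),\qquad\sum_iw_{j,i}^2\leq K^2.
\end{equation}
Then $F(r)=G(r,X^\pi_r)[b(r,X^\pi_r)-b(r,X^\pi_{\kappa(r)})]$ satisfies
$$
\Big\|\sup_{t\leq1}\Big|\int_0^tF(r)dr\Big|\Big\|_p\leq C(1+K)\cE_\pi(S,S').
$$
\end{lemma}

\begin{proof}
In Steps 1--3 we fix $r\in(0,1)\setminus\pi$, write $f=b(r,\cdot)$, and omit the argument $r$ from $\kappa,h,m,\mu,D_j,F$.

\smallskip
\textbf{Step 1:} The decomposition. Let $J=J(r)$ be the least integer $j\geq1$ with $\sigma_j<2(h+m^2)$. Then
\begin{equation}\label{D1}
h+m^2\leq\frac{\sigma_j}2\quad\text{and}\quad\mu\sigma_j^{\frac\alpha2}\Big(\frac m{\sqrt{\sigma_j}}+\frac h{\sigma_j}\Big)\leq2D_j,\qquad1\leq j<J.
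\end{equation}
Since $\sigma_{J-1}<4(h+m^2)$, one of $h$ and $m^2$ exceeds $\sigma_{J-1}/8$. Therefore
\begin{equation}\label{D2}
\mu\sigma_{J-1}^{\alpha/2}\leq8D_{J-1}.
\end{equation}
We also have $h+m^2\leq C\sigma_{J-1}$. For $J=1$ this holds because $m\leq R$.

For $s<\kappa$ put
$$
\Psi_s=\cP_{r-s}f(Y^s_r)-\cP_{\kappa-s}f(Y^s_\kappa).
$$
Define $i(j)$ by $r\in I_{j,i(j)}$, and let $s_j=(i(j)-1)\sigma_j$. Set
$$
H_j=\begin{cases}0,&j<J,\ i(j)=0,\\ G(r,Y^{s_j}_r)\Psi_{s_j},&j<J,\ i(j)\geq1,\\ F,&j\geq J,\end{cases}
\qquad Q_j=H_{j+1}-H_j.
$$
Since $H_0=0$, we have $F=\sum_{j\geq0}Q_j$, and $Q_j=0$ for $j\geq J$.

In the middle case, $\sigma_j\leq r-s_j<2\sigma_j$, $\kappa-s_j\geq\sigma_j/2$ and $|Y^{s_j}_r-Y^{s_j}_\kappa|\leq m$. Thus (\ref{heat}) and (\ref{D1}) yield
\begin{equation}\label{Psi}
|\Psi_{s_j}|\leq m\|\nabla\cP_{r-s_j}f\|_0+\|(\cP_{r-s_j}-\cP_{\kappa-s_j})f\|_0\leq CD_j.
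\end{equation}
By (\ref{D2}), $\|F\|_p\leq C\mu(m+\sqrt h)^\alpha\leq CD_{J-1}$. As $D_{j+1}\leq2D_j$, we conclude that
\begin{equation}\label{size}
\|Q_j\|_p\leq CD_j,\qquad j\geq0.
\end{equation}

\textbf{Step 2:} The conditional means. Let $A_j=\E^{s_j}Q_j$ if $j<J$ and $i(j)\geq1$, and let $A_j=0$ otherwise. Put $\nu_{j,i}=\nu((i-1)\sigma_j,(i+1)\sigma_j)$. We claim that
\begin{equation}\label{mean}
|A_j|\leq C(w_{j,i(j)}+\nu_{j,i(j)})D_j+C\mu m\sigma_j^{\alpha-\frac12}1_{\{1\leq j\leq J-2\}}.
\end{equation}
Assume $j<J$ and $i=i(j)\geq1$, so that $j\geq1$. Write $s=s_j$, $\sigma=\sigma_j$ and $W=W_{s,r}$.

$\bullet$ \textbf{Case 1: $j=J-1$.} Here
$$
Q_j=[G(r,X^\pi_r)-G(r,Y^s_r)][f(X^\pi_r)-f(X^\pi_\kappa)]+G(r,Y^s_r)[f(X^\pi_r)-f(X^\pi_\kappa)-\Psi_s].
$$
We have $|X^\pi_r-X^\pi_\kappa|\leq m+2W\leq3W$. By (\ref{G}) and Lemma \ref{frozen}(i), the first term is at most $Cw_{j,i}(1+W/\sqrt\sigma)\mu W^\alpha$. Its conditional mean is thus at most $Cw_{j,i}\mu\sigma^{\alpha/2}$. In the second term, $G(r,Y^s_r)$ is $\cF_s$-measurable. Lemma \ref{frozen}(ii), with $t=r$ and with $t=\kappa$, bounds its conditional mean by $C\nu_{j,i}\mu\sigma^{\alpha/2}$. Now (\ref{D2}) gives (\ref{mean}).

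$\bullet$ \textbf{Case 2: $j\leq J-2$.} Let $s'=s_{j+1}$. Then $s<s'$ and $\kappa-s'\geq\sigma/4$, and
$$
Q_j=[G(r,Y^{s'}_r)-G(r,Y^s_r)]\Psi_{s'}+G(r,Y^s_r)[\Psi_{s'}-\Psi_s].
$$
By (\ref{G}), (\ref{Psi}) and Lemma \ref{frozen}(i), the first term has conditional mean at most $Cw_{j,i}D_j$. For the second, put $g_1=\cP_{r-s'}f$, $g_2=\cP_{\kappa-s'}f$ and $y_u=Y^s_u+B_{s'}-B_s$. With $U$ from Lemma \ref{frozen}(i),
$$
\Psi_s=\E^s[g_1(y_r)-g_2(y_\kappa)],\qquad\Psi_{s'}=g_1(y_r+U_r)-g_2(y_\kappa+U_\kappa).
$$
Hence
$$
\E^s\Psi_{s'}-\Psi_s=\E^s\int_0^1\big[\nabla g_1(y_r+\theta U_r)U_r-\nabla g_2(y_\kappa+\theta U_\kappa)U_\kappa\big]d\theta.
$$
The arguments of the two gradients differ by $(1-\theta)(Y^s_r-Y^s_\kappa)+\theta(Y^{s'}_r-Y^{s'}_\kappa)$, which has length at most $m$. It follows that
$$
|\E^s\Psi_{s'}-\Psi_s|\leq\big(\|\nabla g_1-\nabla g_2\|_0+m\|\nabla^2g_2\|_0\big)\E^s|U_r|+\|\nabla g_2\|_0\,\E^s|U_r-U_\kappa|.
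$$
By (\ref{heat}) and (\ref{D1}), the bracket is at most $C\sigma^{-1/2}D_j$, and $\|\nabla g_2\|_0\leq C\mu\sigma^{(\alpha-1)/2}$. By Lemma \ref{frozen}(i), $\E^s|U_r|\leq C\nu_{j,i}\sigma^{1/2}$ and $\E^s|U_r-U_\kappa|\leq Cm\sigma^{\alpha/2}$. This proves (\ref{mean}).

\smallskip
\textbf{Step 3:} The last term of (\ref{mean}). It occurs only if $k:=J-1\geq2$. Whatever the value of $\alpha$,
$$
\sum_{j=1}^{k-1}\sigma_j^{\alpha-\frac12}\leq C+k\sigma_k^{\alpha-\frac12}.
$$
Since $m\leq R$, we have $\mu m\leq CD_0$. By (\ref{mu}) and (\ref{D1}), $m\leq\nu_{k,i(k)}\sigma_k^{(1-\alpha)/2}$ and $m\leq\sigma_k^{1/2}$. With (\ref{D2}), this gives
$$
\mu m\sigma_k^{\alpha-\frac12}\leq8\big(\nu_{k,i(k)}\wedge\sigma_k^{\alpha/2}\big)D_k.
$$
Summing (\ref{mean}) over $j$, we obtain
\begin{equation}\label{sumA}
\sum_j|A_j|\leq CD_0+C\sum_j\bar w_{j,i(j)}D_j,\qquad\bar w_{j,i}=w_{j,i}+\nu_{j,i}+j\big(\nu_{j,i}\wedge\sigma_j^{\alpha/2}\big).
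\end{equation}
Now $\sum_i\nu_{j,i}^{q_*}\leq2R^{q_*}$ and $q_*<2$. Hence $\sum_i\nu_{j,i}^2\leq C$ and
$$
\sum_ij^2\big(\nu_{j,i}\wedge\sigma_j^{\alpha/2}\big)^2\leq2R^{q_*}j^2\sigma_j^{\alpha(2-q_*)/2}\leq C.
$$
Thus $\sum_i\bar w_{j,i}^2\leq C(1+K)^2$, uniformly in $j$.

\smallskip
\textbf{Step 4:} Integration in $r$. We take jointly measurable versions of the $A_j(r)$. Both $Q_j(r)$ and $A_j(r)$ vanish for $r\notin[S,S']$. By (\ref{sumA}) and the Cauchy--Schwarz inequality in $i$, almost surely
\begin{equation}\label{intA}
\int_0^1\sum_j|A_j(r)|dr\leq C(1+K)\cE_\pi(S,S').
\end{equation}
For $0\leq i<2^j$ put
$$
\xi_{j,i}=\int_{I_{j,i}}(Q_j-A_j)(r)dr,\qquad\xi^*_{j,i}=\int_{I_{j,i}}|Q_j-A_j|(r)dr.
$$
By (\ref{size}), $\|\xi^*_{j,i}\|_p\leq C\int_{I_{j,i}\cap[S,S']}D_j$. Moreover,
$$
\sup_{t\leq1}\Big|\int_0^t(Q_j-A_j)(r)dr\Big|\leq2\Big(\sum_i|\xi^*_{j,i}|^2\Big)^{\frac12}+\max_{l<2^j}\Big|\sum_{i=1}^l\xi_{j,i}\Big|.
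$$
For $i\geq1$, the variable $\xi_{j,i}$ is $\cF_{(i+1)\sigma_j}$-measurable and $\E^{(i-1)\sigma_j}\xi_{j,i}=0$. So the odd and the even indices each give a martingale difference sequence. By the Burkholder--Davis--Gundy and Minkowski inequalities, the right side has $L^p$-norm at most
$$
C\Big(\sum_i\|\xi^*_{j,i}\|_p^2\Big)^{\frac12}\leq C\langle D_j1_{[S,S']}\rangle_j.
$$
Sum over $j$ and add (\ref{intA}). Sums and integrals may be interchanged because $D_j\leq\mu\sigma_j^{\alpha/2}$.
\end{proof}

We now construct the transformation. Fix $\delta\in(0,1]$ and $[S,S']\subset[0,1]$. Put $\bar\mu=\mu1_{[S,S']}$ and $\bar b(t,\cdot)=1_{[S,S']}(t)\cP_\delta b(t,\cdot)$. Consider the $\R^d$-valued problem
\begin{equation}\label{pde}
\partial_t\Phi+\tfrac12\Delta\Phi+(\nabla\Phi)\bar b=0\quad(t\geq S),\qquad\Phi(t,y)=y\quad(t\geq S').
\end{equation}
Since $\|\nabla^k\bar b(t)\|_0\leq C(k,\delta)\mu(t)$ for every $k$, this is a classical problem. Its solution at $(t,y)$, $t\leq S'$, is the mean at time $S'$ of the diffusion with drift $\bar b$ started from $y$ at time $t$. The function $\Phi(t,y)-y$ and all its spatial derivatives are bounded and continuous, $\Phi$ is absolutely continuous in $t$, and It\^o's formula applies to it. To see this, one may mollify $\bar b$ in time and pass to the limit, since Gr\"onwall's inequality bounds the spatial derivatives in terms of the integrals $\int\|\nabla^k\bar b(t)\|_0dt$ alone.

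To track the dependence on $\delta$, define
$$
\Lambda_\delta(\tau)=\Big(\int_0^\tau(v\vee\delta)^{\frac{(\alpha-1)q'}2}dv\Big)^{\frac1{q'}},\qquad
\eta=\eta_\delta(S,S')=\Lambda_\delta(S'-S)\|\mu\|_{L^q(S,S')}+\nu(S,S').
$$
Then $\Lambda_\delta(1)\geq1$. Direct integration and H\"older's inequality give
\begin{equation}\label{Lam}
\begin{cases}
\Lambda_\delta(1)\leq C\quad\text{and}\quad\eta\leq C(S'-S)^\gamma\|\mu\|_{L^q(S,S')},&q>q_*,\\[1mm]
\Lambda_\delta(1)^q=(1+\log(1/\delta))^{\frac{1-\alpha}{1+\alpha}},&q=q_*.
\end{cases}
\end{equation}

\begin{lemma}\label{zvonkin}
There is $\eta_0\in(0,1]$, independent of $\delta,S,S'$, with the following property. If $\eta\leq\eta_0$, then $|\nabla\Phi|\leq2$,
$$
\sup_{t\geq S}\|\nabla\Phi(t)-I\|_0\leq C\eta,\qquad\Big(\int_S^{S'}\|\nabla^2\Phi(t)\|_0^2dt\Big)^{\frac12}\leq C\eta,
$$
and $G=1_{[S,S']}\nabla\Phi$ satisfies (\ref{G}) with $K=C$.
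\end{lemma}

\begin{proof}
We use the known device of freezing the drift along its own flow, as in \cite{WHLY2}. Fix $t\in[S,S']$ and $y\in\R^d$. Let $\theta_u=\theta_u(y)$ solve $\dot\theta_u=\bar b(u,\theta_u)$ with $\theta_t=y$, and put
$$
f_u(z)=\nabla\Phi(u,\theta_u+z)\big[\bar b(u,\theta_u+z)-\bar b(u,\theta_u)\big].
$$
Then $(\partial_u+\frac12\Delta_z)[\Phi(u,\theta_u+z)]=-f_u(z)$. Apply Duhamel's formula on $[t,t']$ and differentiate at $z=0$. For $k=1,2$ this gives
\begin{equation}\label{duh}
\nabla^k\Phi(t,y)=\big(\cP_{t'-t}\nabla^k\Phi(t')\big)(\theta_{t'})+\int_t^{t'}\nabla^k\cP_{u-t}f_u(0)du.
\end{equation}
Let $M=\sup|\nabla\Phi|<\infty$. By (\ref{heat}),
$$
|f_u(z)|\leq CM\bar\mu(u)\big(|z|^\alpha\wedge\delta^{\frac{\alpha-1}2}|z|\big).
$$
Integrating against the derivatives of the Gaussian kernel, we get
\begin{equation}\label{ker}
|\nabla\cP_vf_u(0)|\leq CM\bar\mu(u)(v\vee\delta)^{\frac{\alpha-1}2},\qquad|\nabla^2\cP_vf_u(0)|\leq CM\bar\mu(u)v^{\frac\alpha2-1}.
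\end{equation}
By H\"older's inequality,
\begin{equation}\label{grad}
\big|\nabla\Phi(t,y)-\big(\cP_{t'-t}\nabla\Phi(t')\big)(\theta_{t'}(y))\big|\leq CM\Lambda_\delta(S'-S)\|\bar\mu\|_{L^q(t,t')}.
\end{equation}
The choice $t'=S'$ shows that $|\nabla\Phi-I|\leq CM\eta$. For small $\eta_0$ this gives $M\leq2$ and the first estimate.

Let $L(t)=\|\nabla^2\Phi(t)\|_0$ for $t\in[S,S']$, and $L(t)=0$ otherwise. By (\ref{duh}) and (\ref{ker}),
$$
L(t)\leq C\int_{\R}\bar\mu(u)|u-t|^{\frac\alpha2-1}du.
$$
Since $1/q_*-\alpha/2=1/2$ and $q_*>1$, convolution with $|u|^{\alpha/2-1}$ maps $L^{q_*}(\R)$ boundedly into $L^2(\R)$, by the Hardy--Littlewood--Sobolev inequality \cite[Chapter V]{Stein}. Hence $\|L\|_{L^2}\leq C\nu(S,S')\leq C\eta$.

Finally, let $t\in I_{j,i}\cap[S,S']$ and $t'\in I_{j,i+1}$. By (\ref{elem}), $|\theta_{t'}(y)-\theta_{t'}(z)|\leq2|y-z|+C\sqrt{\sigma_j}$. Using (\ref{grad}) at $y$ and at $z$, we find
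$$
|\nabla\Phi(t,y)-\nabla\Phi(t,z)|\leq CL(t')\big(|y-z|+\sqrt{\sigma_j}\big)+C\Lambda_\delta(S'-S)\|\bar\mu\|_{L^q(I_{j,i}\cup I_{j,i+1})}.
$$
Averaging over $t'\in I_{j,i+1}$ gives the first inequality of (\ref{G}) with
$$
w_{j,i}=C\|L\|_{L^2(I_{j,i+1})}+C\Lambda_\delta(S'-S)\|\bar\mu\|_{L^q(I_{j,i}\cup I_{j,i+1})}.
$$
Because $q\leq2$, we have $\sum_iw_{j,i}^2\leq C\eta^2$.
\end{proof}

The two preceding lemmas combine into a stability estimate. It does not presuppose that (\ref{sde}) is well posed.

\begin{lemma}\label{stab}
For $k=1,2$, let $X^{(k)}$ be either a scheme $X^\pi$, in which case $\cE^{(k)}=\cE_\pi$, or a continuous adapted solution of (\ref{sde}), in which case $\cE^{(k)}=0$. Put $Z=X^{(1)}-X^{(2)}$ and $\cE=\cE^{(1)}+\cE^{(2)}$. Then for every $\delta\in(0,1]$,
\begin{equation}\label{st1}
\Big\|\sup_{t\leq1}|Z_t|\Big\|_p\leq C\exp\big(C\Lambda_\delta(1)^q\big)\big(\cE(0,1)+\delta^{\frac\alpha2}\big).
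\end{equation}
If $q>q_*$, then $\|\sup_{t\leq1}|Z_t|\|_p\leq C\cE(0,1)$, and for $0\leq s<t\leq1$,
\begin{equation}\label{st2}
\|Z_t-Z_s\|_p\leq C(t-s)^\gamma\|\mu\|_{L^q(s,t)}\cE(0,1)+C\cE(s,t).
\end{equation}
\end{lemma}

\begin{proof}
All norms below are finite, since $|Z|\leq2R$. Take $[S,S']$ with $\eta\leq\eta_0$, and let $\Phi$ solve (\ref{pde}). Let $\kappa^{(k)}$ be the grid map of $X^{(k)}$, with $\kappa^{(k)}(r)=r$ for a solution. On $[S,S']$, It\^o's formula gives
\begin{align*}
d\Phi(r,X^{(k)}_r)={}&\nabla\Phi(r,X^{(k)}_r)dB_r+\nabla\Phi(r,X^{(k)}_r)(b-\bar b)(r,X^{(k)}_r)dr\\
&-\nabla\Phi(r,X^{(k)}_r)\big[b(r,X^{(k)}_r)-b(r,X^{(k)}_{\kappa^{(k)}(r)})\big]dr.
\end{align*}
Subtract these identities for $k=1,2$, and write $z=\|\sup_{[S,S']}|Z|\|_p$. By Lemma \ref{zvonkin},
$$
|\Phi(t,X^{(1)}_t)-\Phi(t,X^{(2)}_t)-Z_t|\leq C\eta|Z_t|.
$$
By the same lemma and the Burkholder--Davis--Gundy inequality, the difference of the stochastic integrals contributes at most $C\eta z$. The terms with $b-\bar b$ contribute at most $C\delta^{\alpha/2}$, by (\ref{heat}). The remaining terms vanish or are bounded by Lemma \ref{quad}. Hence
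\begin{equation}\label{loc}
\Big\|\sup_{t\in[S,S']}|Z_t-Z_S|\Big\|_p\leq C_1\eta z+C_1\big(\cE(S,S')+\delta^{\frac\alpha2}\big).
\end{equation}

Let $\eta_1=\eta_0\wedge(2C_1)^{-1}$ and $N=\lceil(2R\Lambda_\delta(1)/\eta_1)^q\rceil$. Divide $[0,1]$ into $N$ intervals, on each of which $\int\mu^q\leq R^q/N$. Since $\eta\leq2\Lambda_\delta(1)\|\mu\|_{L^q(S,S')}$, each interval has $\eta\leq\eta_1$. Let $z_l$ be the value of $z$ on the $l$-th interval, and let $z_0=0$. By (\ref{loc}),
$$
z_l\leq2z_{l-1}+2C_1\big(\cE(0,1)+\delta^{\frac\alpha2}\big).
$$
Thus $\sum_{l\leq N}z_l\leq C2^N(\cE(0,1)+\delta^{\alpha/2})$, which proves (\ref{st1}).

Suppose $q>q_*$. By (\ref{Lam}) we may let $\delta\to0$ in (\ref{st1}), which gives the bound $C\cE(0,1)$. Also by (\ref{Lam}), there is $\tau_0>0$, depending only on $d,\alpha,q,R$, such that $\eta_\delta(s,t)\leq\eta_0$ for all $\delta$ whenever $t-s\leq\tau_0$. For such $s,t$, (\ref{st2}) follows from (\ref{loc}) and (\ref{Lam}) as $\delta\to0$. A longer interval is a union of at most $1+1/\tau_0$ such intervals.
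\end{proof}

\section{Proof of Theorem \ref{upper}}\label{sec3}
Since $\cB_{q,R}\subset\cB_{2,R}$ for $q>2$, we may assume $q\leq2$. For any partition, with $g=\mu1_{[s,t]}$,
\begin{equation}\label{split}
\cE_\pi(s,t)\leq\sum_j\sigma_j^{\frac\alpha2}\Big\langle g\Big(1\wedge\frac h{\sigma_j}\Big)\Big\rangle_j+\sum_j\sigma_j^{\frac\alpha2}\Big\langle g\Big(1\wedge\frac m{\sqrt{\sigma_j}}\Big)\Big\rangle_j=:\Sigma_h+\Sigma_m.
\end{equation}
Let $\pi$ be uniform. In Steps 1--3 we prove that
\begin{equation}\label{Eunif}
\cE_\pi(s,t)\leq C\|g\|_{L^q}n^{-\rho},\qquad q\in[q_*,2],
\end{equation}
where the endpoint $q_*$ is included for later use. We have $h\leq1/n$ and $m(r)\leq\int_{r-1/n}^r\mu$. The latter implies
\begin{equation}\label{mbound}
\|m\|_{L^\infty}\leq Rn^{-1/q'},\qquad\|m\|_{L^q}\leq Rn^{-1}.
\end{equation}
Put $\beta=\alpha/2+1/q'\in(0,1)$. The last two expressions in (\ref{rho}) equal $2q\beta/(q+2)$ and $\beta-\alpha(1/q-1/2)$, so $\rho\leq\beta$.

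\smallskip
\textbf{Step 1:} The sum $\Sigma_h$. By (\ref{br}) and (\ref{geo}),
$$
\Sigma_h\leq\|g\|_{L^q}\sum_j\sigma_j^\beta\big(1\wedge(n\sigma_j)^{-1}\big)\leq C\|g\|_{L^q}n^{-\beta}.
$$

\textbf{Step 2:} The sum $\Sigma_m$ for $q\leq1+\alpha$. Use the $L^1$ bound in (\ref{br}), and then (\ref{geo}) with $\tau=m(r)^2$:
$$
\Sigma_m\leq\int_0^1g(r)\sum_j\sigma_j^{\frac\alpha2}\Big(1\wedge\frac{m(r)}{\sqrt{\sigma_j}}\Big)dr\leq C\int_0^1gm^\alpha dr\leq C\|g\|_{L^q}\Big(\int_0^1m^{\alpha q'}dr\Big)^{\frac1{q'}}.
$$
In this range $\alpha q'\geq q$, so (\ref{mbound}) gives
$$
\int_0^1m^{\alpha q'}dr\leq\|m\|_{L^\infty}^{\alpha q'-q}\|m\|_{L^q}^q\leq Cn^{-1-\alpha}.
$$
Hence $\Sigma_m\leq C\|g\|_{L^q}n^{-(1+\alpha)/q'}=C\|g\|_{L^q}n^{-\rho}$.

\smallskip
\textbf{Step 3:} The sum $\Sigma_m$ for $1+\alpha<q\leq2$. By (\ref{br}), its $j$-th term is at most $\sigma_j^\beta\|g\|_{L^q}$. Since $1\wedge y\leq y^{q-1}$, the same term is also at most
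$$
\sigma_j^{\frac{1+\alpha-q}2}\int_0^1gm^{q-1}dr\leq C\|g\|_{L^q}\sigma_j^{\frac{1+\alpha-q}2}n^{1-q}.
$$
Put
$$
\tilde\beta=\beta+\frac{q-1-\alpha}2=\frac{(q-1)(q+2)}{2q}>\beta,\qquad\tau=n^{-\frac{2q}{q+2}},
$$
so that $\tau^{\tilde\beta}=n^{1-q}$. The two bounds and (\ref{geo}) give
$$
\Sigma_m\leq C\|g\|_{L^q}\sum_j\sigma_j^\beta\big(1\wedge(\tau/\sigma_j)^{\tilde\beta}\big)\leq C\|g\|_{L^q}\tau^\beta=C\|g\|_{L^q}n^{-\rho}.
$$
This completes the proof of (\ref{Eunif}).

\smallskip
\textbf{Step 4:} Conclusion. Let $q>q_*$. Then (\ref{up1}) follows from (\ref{Eunif}) and Lemma \ref{stab}. For (\ref{up2}) we need one more bound on $\cE_\pi$. We have
$$
D_j\leq\mu\sigma_j^{\frac{\alpha-1}2}(m+\sqrt h)\leq C\mu\sigma_j^{\frac{\alpha-1}2}n^{-1/q'},\qquad\langle g\rangle_j\leq\|g\|_{L^q}\big(\sigma_j\wedge(t-s)\big)^{1/q'}.
$$
Since $0<\gamma=1/q'-(1-\alpha)/2<1/q'$, (\ref{geo}) yields
$$
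\cE_\pi(s,t)\leq C\|g\|_{L^q}(t-s)^\gamma n^{-1/q'}.
$$
Insert this bound and (\ref{Eunif}) into (\ref{st2}), and use $\rho\geq1/q'$. This gives (\ref{up2}).\qed

\section{Proof of Theorem \ref{lower}}\label{sec4}
We may assume $R\leq1$ and, by translation, $x=0$. We may also assume $d=1$, by letting the drift depend on and act on the first coordinate only. For $q=q_*$, the solution $X$ is provided by Theorem \ref{critical}, whose proof does not use this section. Write $Z=X-X^n$.

\smallskip
\textbf{Step 1:} Part (i) for $q\leq2$. Let $n\geq3$. Put $N=1$ if $q\leq1+\alpha$, and $N=\lfloor n^{(2-q)/(2+q)}\rfloor$ otherwise. Set
$$
\tau=\frac Nn\leq\frac12,\qquad v=\frac R2\tau^{-\frac1q},\qquad a=\frac v{3n}=\frac R6n^{-\frac1{q'}}N^{-\frac1q}\leq1.
$$
Since $N^{2+q}\leq n^{2-q}$, we have $a\geq R\sqrt\tau/6$. By Brownian scaling, the event
$$
\Gamma=\Big\{\sup_{t\leq2\tau}|B_t|\leq a/8\Big\}
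$$
has probability bounded below by a positive constant depending only on $R$.

Let $\phi(y)=\big((y-a/4)_+\wedge(a/2)\big)^\alpha$. Then $\phi\geq0$ and $\|\phi\|_\alpha\leq2$. Also $\phi(y)=0$ for $y\leq a/4$, and $\phi(y)=(a/2)^\alpha$ for $y\geq3a/4$. On each of the $N$ grid cells in $[\tau,2\tau)$ define
$$
b_{n,R}(t,y)=\begin{cases}v,&t\text{ in the first third of the cell},\\ v\phi(y),&t\text{ in the middle third},\\ -v,&t\text{ in the last third},\end{cases}
$$
and let $b_{n,R}=0$ at all other times. Since $2v\tau^{1/q}=R$, this drift belongs to $\cB_{q,R}$.

With part (ii) in mind, consider any drift $b\in L^q([0,1];{\mathcal C}^\alpha_b)$ such that
\begin{equation}\label{block}
b=b_{n,R}\ \text{ on }[\tau,2\tau)\times\R,\qquad\int_0^\tau\|b(t)\|_0dt\leq a/8.
\end{equation}
Then $|X_\tau-B_\tau|\leq a/8$ and $|X^n_\tau-B_\tau|\leq a/8$. We compute the drift of both processes on the event $\Gamma$.

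Suppose that $X^n_{t_k}-B_{t_k}=X^n_\tau-B_\tau$ at a grid point $t_k\in[\tau,2\tau)$. Then $|X^n_{t_k}|\leq a/4$, so the drift of the scheme over the next cell is $a+0-a=0$. By induction, $X^n_{2\tau}-B_{2\tau}=X^n_\tau-B_\tau$.

The drift of the solution over each complete cell is nonnegative, because $\phi\geq0$. So at any time $r$ in a middle third,
$$
X_r\geq B_r+(X_\tau-B_\tau)+a\geq3a/4.
$$
Each cell therefore contributes exactly $a(a/2)^\alpha$. It follows that $Z_{2\tau}-Z_\tau=2^{-\alpha}Na^{1+\alpha}$ on $\Gamma$, and
\begin{equation}\label{lb}
\E\sup_{t\leq1}|Z_t|\geq\frac{{\mathbb P}(\Gamma)}4\Big(\frac R6\Big)^{1+\alpha}n^{-\frac{1+\alpha}{q'}}N^{1-\frac{1+\alpha}q}\geq c(R)n^{-\rho}.
\end{equation}
For $q>1+\alpha$, the last inequality uses $N\geq\frac12n^{(2-q)/(2+q)}$ and the identity
$$
\frac{1+\alpha}{q'}-\frac{2-q}{2+q}\Big(1-\frac{1+\alpha}q\Big)=\frac{(2+\alpha)q-2}{q+2}.
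$$
The choice $b=b_{n,R}$ proves (i).

\smallskip
\textbf{Step 2:} Part (ii). Let $R_l=2^{-l}R$ for $l\geq1$. Denote by $\tau_l,a_l$ the parameters of Step 1 for a pair $(n_l,R_l)$. Since $\tau\to0$ as $n\to\infty$, we can choose $n_1<n_2<\dots$ successively so that
$$
\epsilon_{n_l}\leq\frac{c(R_l)}l\quad(l\geq1),\qquad2\tau_l\leq\tau_{l-1}\quad\text{and}\quad\tau_l^{1/q'}\leq\frac18\min_{k<l}a_k\quad(l\geq2).
$$
The drift $b=\sum_lb_{n_l,R_l}$ lies in $\cB_{q,R}$, and its summands live on disjoint time intervals. Moreover,
$$
\int_0^{\tau_k}\|b(t)\|_0dt\leq\sum_{l>k}R_l\tau_l^{1/q'}\leq a_k/8.
$$
Thus $b$ satisfies (\ref{block}) for every pair $(n_k,R_k)$. By (\ref{lb}), $\epsilon_{n_k}^{-1}n_k^\rho\,\E\sup_t|X_t-X^{n_k}_t|\geq k$.

\smallskip
\textbf{Step 3:} Part (i) for $q>2$. For large $R$ this follows from \cite{EMY}; we give a direct proof for every $R$. Let $\varepsilon\in(0,1/2]$ be fixed below, and put
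$$
\ell=\varepsilon n^{-\frac12},\qquad A=R\ell^\alpha/3,\qquad b(y)=A\sin(y/\ell).
$$
Then $b\in\cB_{\infty,R}$. With $\zeta_k=\sin(X^n_{t_k}/\ell)$,
$$
Z_1=A\Big(\int_0^1\sin(X_r/\ell)dr-\frac1n\sum_{k=0}^{n-1}\zeta_k\Big).
$$
It\^o's formula for $\ell^2\sin(X_r/\ell)$ gives $\E|\int_0^1\sin(X_r/\ell)dr|\leq2(\ell^2+\ell A+\ell)\leq6\ell$.

Given $\cF_{t_{k-1}}$, the variable $X^n_{t_k}/\ell$ is Gaussian with variance $\varepsilon^{-2}$. Its mean $\vartheta_k$ satisfies $|\sin\vartheta_k-\zeta_{k-1}|\leq A/(n\ell)$. With $\lambda=e^{-1/(2\varepsilon^2)}\leq1/4$,
$$
\E^{t_{k-1}}\zeta_k=\lambda\sin\vartheta_k,\qquad\E^{t_{k-1}}\zeta_k^2=\tfrac12(1-\lambda^4\cos2\vartheta_k).
$$
So $M=\sum_{k=1}^n(\zeta_k-\lambda\sin\vartheta_k)$ is a sum of martingale differences that are bounded by $2$ and have conditional variance at least $1/4$. Hence $\E M^2\geq n/4$, and Burkholder's inequality bounds $\E M^4$ by an absolute constant times $n^2$. By H\"older's inequality,
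$$
\E|M|\geq(\E M^2)^{\frac32}(\E M^4)^{-\frac12}\geq c_0\sqrt n
$$
with an absolute constant $c_0>0$. Since $\zeta_0=0$, we also have $|M-(1-\lambda)\sum_{k<n}\zeta_k|\leq1+A/\ell$. Altogether,
$$
\E|Z_1|\geq An^{-\frac12}\big(c_0-6\varepsilon-n^{-\frac12}-A/\varepsilon\big).
$$
Take $\varepsilon=\min\{c_0/12,1/2\}$. As $A=R\varepsilon^\alpha n^{-\alpha/2}/3$, the right side is at least $cn^{-(1+\alpha)/2}$ for large $n$.\qed

\section{Proof of Theorem \ref{fitted}}\label{sec5}
Write $\varepsilon=|\pi|_b$. By Lemma \ref{stab}, it suffices to show that
\begin{equation}\label{Efit}
\cE_\pi(0,1)\leq C\varepsilon^{\frac{1+\alpha}2}\qquad\text{for every }b\in\cB_{q_*,R}.
\end{equation}
We use (\ref{split}) with $g=\mu$. Each cell of $\pi$ has length at most $\varepsilon$, and the integral of $\mu$ over it is at most $\varepsilon$. In particular $h\leq\varepsilon$ and $m\leq\varepsilon$.

\smallskip
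\textbf{Step 1:} The sum $\Sigma_h$. Let $e_{j,i}=\int_{I_{j,i}}\mu\,(1\wedge h/\sigma_j)dr$. At most two cells meet $I_{j,i}$ without being contained in it, and each of them contributes at most $\varepsilon$ to $e_{j,i}$. A cell $[t_k,t_{k+1})\subset I_{j,i}$ contributes at most $\varepsilon(t_{k+1}-t_k)/\sigma_j$. Hence $e_{j,i}\leq3\varepsilon$. On the other hand, $\sum_ie_{j,i}\leq R(1\wedge\varepsilon/\sigma_j)$. By (\ref{geo}),
$$
\Sigma_h=\sum_j\sigma_j^{\frac\alpha2}\Big(\sum_ie_{j,i}^2\Big)^{\frac12}\leq(3R\varepsilon)^{\frac12}\sum_j\sigma_j^{\frac\alpha2}\big(1\wedge(\varepsilon/\sigma_j)^{\frac12}\big)\leq C\varepsilon^{\frac{1+\alpha}2}.
$$

\textbf{Step 2:} The sum $\Sigma_m$. By (\ref{br}) with $q=q_*$, we have $\langle\mu\rangle_j\leq R\sigma_j^{(1-\alpha)/2}$. Therefore
$$
\Sigma_m\leq R\sum_j\big(\sqrt{\sigma_j}\wedge\varepsilon\big)\leq R\varepsilon^{\frac{1+\alpha}2}\sum_j\sigma_j^{\frac{1-\alpha}4}\leq C\varepsilon^{\frac{1+\alpha}2}.
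$$
This proves (\ref{Efit}). The last assertion of the theorem follows from $|\pi_n|_b\leq(1+R)/n$.\qed

\section{Proof of Theorem \ref{critical}}\label{sec6}
For $q=q_*$, (\ref{st1}) and (\ref{Lam}) give
\begin{equation}\label{crit}
\Big\|\sup_{t\leq1}|Z_t|\Big\|_p\leq C\exp\Big(C\big(1+\log(1/\delta)\big)^{\frac{1-\alpha}{1+\alpha}}\Big)\big(\cE(0,1)+\delta^{\frac\alpha2}\big),\qquad\delta\in(0,1].
\end{equation}

\textbf{Step 1:} Pathwise uniqueness. Let $Z$ be the difference of two solutions defined on the same stochastic basis and driven by the same Brownian motion. Then $\cE=0$. Since $(1-\alpha)/(1+\alpha)<1$, the right side of (\ref{crit}) tends to zero as $\delta\to0$. Hence $Z=0$.

\smallskip
\textbf{Step 2:} Strong existence. Apply (\ref{crit}) to $Z=X^{2n}-X^n$ with $\delta=n^{-2/\alpha}$. By (\ref{Eunif}) and $0<\rho<1$,
$$
\Big\|\sup_{t\leq1}|X^{2n}_t-X^n_t|\Big\|_p\leq\chi(n)n^{-\rho}.
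$$
The right side is summable along $n=2^k$. So $X^{2^k}$ converges uniformly, almost surely, to a continuous process $X$ adapted to the augmented filtration of $B$. The function $b(r,\cdot)$ is continuous and bounded by $\mu(r)$, and $\mu$ is integrable. Dominated convergence in (\ref{em}) therefore shows that $X$ solves (\ref{sde}).

\smallskip
\textbf{Step 3:} The error bounds. Apply (\ref{crit}) with $\delta=n^{-2/\alpha}$ to $Z=X-X^n$ and to $Z=X-X^{\pi_n}$. The two estimates follow from (\ref{Eunif}) and (\ref{Efit}), respectively.\qed

\end{document}
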